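# Confluence of arbitrarily many geodesics and separating loops in random planar maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider planar maps with an origin and k marked points. We study the tree formed by the geodesics from these points to the origin, together with the minimal loops through the origin that separate them pairwise. Bouttier and Guitter found the joint law of these objects for k = 2 in quadrangulations. We give a finite exact formula for every k and arbitrary face weights. For critical bipartite weights of any index α ∈ (1,2], we derive its universal scaling limit. This determines the law of the geodesic tree spanned by any number of uniform points in the Brownian map and in the stable carpets and gaskets. In the Brownian case, we also obtain in closed form the law of the length common to all k geodesics.

## 1. Introduction

Large random planar maps, viewed as metric spaces, fall into universality classes. Maps with small faces converge to the Brownian map [2]. Maps whose face degrees have a heavy tail of index α ∈ (1,2) converge to the stable carpets and gaskets [3,4]. In all these spaces, geodesics aimed at a typical point merge before reaching it, and therefore form a tree [5,4]. For the Brownian map, this confluence is understood qualitatively in great detail [6].

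Exact laws are scarcer. For large quadrangulations with three marked points, Bouttier and Guitter [1] computed the distribution of the lengths describing the geodesic triangle and the minimal separating loop. In particular, Section 3.1 of [1] gives the joint law of two geodesics to the same point, of their common part, and of the loop separating their starting points. For more points, Schaeffer's coding expresses this law as an infinite sum over labeled trees. We know of no finite formula for it, and of no formula for the stable spaces. In related directions, the lengths of separating loops in quadrangulations are encoded by the cactus of [7], and a tree of first-passage geodesics on dual maps is constructed in [8].

Here we remove both restrictions, on the number of points and on the face degrees.

- Theorem 1 gives the generating function of maps with a prescribed geodesic tree on k leaves and prescribed lengths for all k(k−1)/2 separating loops.
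- Theorem 2 gives its scaling limit for every α ∈ (1,2].
- Theorem 3 gives the law of the length δ_k common to k geodesics in the Brownian map. In units of the mean distance between two points, the mean of δ_k is 1/3, 1/4, 3/14, 65/336 for k = 2, 3, 4, 5. The first value is that of [1].

We cut maps along extremal geodesics, as in the slice decomposition [9,10], and use the orthogonal polynomials of [9]. Cutting along the geodesic tree produces a polygon with lower bounds on many distances between its corners. (Boundary metrics of maps are also studied, through chord diagrams, by Budd [11].) For k ≥ 3 the constrained chords cross, so no further cutting can display them all. The main step is to show that inclusion–exclusion over *non-crossing* families of chords is nevertheless exact.

Section 2 treats polygons. Section 3 relates them to geodesic trees and solves the enumeration problem. Section 4 deals with the continuum limit and Section 5 with the common part of k geodesics. We conclude in Section 6.

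## 2. Polygons with constraints on distances

Each inner face of degree d has a weight g_d. Until Section 4, generating functions are formal power series.

A *polygon* is a planar map with an outer face and a cyclic sequence of marked outer corners. The corners may coincide, and the boundary need not be simple. The boundary walks between consecutive marked corners are the *sides*. A side is *geodesic* if it is a shortest path between its ends, and *strict* if it is the only one. A *chord* e is a pair of marked corners, and d(e) is their graph distance.

### 2.1. Cutting along geodesics

**Lemma 1.** *Choose two outer corners and one of the two boundary arcs between them. Exactly one geodesic between these corners is strict in the piece that it bounds with the arc. Cutting along it is a bijection onto pairs of pieces, the first with a strict side and the second with a geodesic side of the same length. Distances within each piece are unchanged.*

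*Proof.* The left and right envelopes of two geodesics with the same ends are geodesics. So there is a geodesic closest to the arc, and it is the only strict one. When two pieces are glued along geodesic sides, an excursion out of one piece can be replaced by a portion of the common side, which is no longer. This gives the remaining claims. ∎

Let h_a count polygons with two geodesic sides of length a. Let T(a,b,c) count polygons with three geodesic sides of lengths a, b, c. Applying Lemma 1 to the ends of a geodesic side of length a, with the complementary arc, detaches a polygon counted by h_a. So requiring that side to be strict divides the generating function by h_a.

Now fix a triangulation of an abstract polygon. By repeated cutting, the polygons with geodesic sides, and with prescribed lengths for all sides and all diagonals of the triangulation, are counted by

$$\prod_{\text{triangles}}T\Big/\prod_{\text{diagonals }e}h_{d(e)}. \tag{2.1}$$

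Let B_n count maps with a rooted boundary of length n, with B_0 = 1. Define a linear form on polynomials by ⟨Xⁿ⟩ = B_n, and let P_a be its monic orthogonal polynomials. Their recurrence coefficients are computed in [9].

**Lemma 2.** *We have h_a = ⟨P_a²⟩ and T(a,b,c) = ⟨P_aP_bP_c⟩.*

*Proof.* Let C(n,a) count polygons with an arbitrary side of length n and a strict side of length a. Then C(n,n) = 1, and C(n,a) = 0 for a > n. Hence Xⁿ = Σ_a C(n,a) P̃_a defines monic polynomials P̃_a.

Apply Lemma 1 to each side of a polygon with r arbitrary sides. This gives

$$B_{n_1+\dots+n_r}=\sum_{a_1,\dots,a_r}C(n_1,a_1)\cdots C(n_r,a_r)\,T(a_1,\dots,a_r),$$

where T counts polygons with r geodesic sides. Inverting, T(a_1,…,a_r) = ⟨P̃_{a_1}⋯P̃_{a_r}⟩. For r = 2 this vanishes unless a_1 = a_2, so P̃_a = P_a. ∎

### 2.2. Uncrossing

**Lemma 3.** *Let V be a set of diagonals of a convex polygon, each with a rank in a totally ordered set. Suppose that whenever e, f ∈ V cross, one of the four chords joining an end of e to an end of f lies in V and has rank strictly larger than the smaller of the ranks of e and f. Then*

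$$\sigma(V):=\sum_{S\subset V\ \text{non-crossing}}(-1)^{|S|}$$

*equals 1 if V is empty, and 0 otherwise.*

*Proof.* We use induction on |V|, the cases |V| ≤ 1 being clear. Let e have minimal rank. Let V_1 and V_2 consist of the other chords of V lying on either side of e. Then

$$\sigma(V)=\sigma(V\setminus\{e\})-\sigma(V_1)\sigma(V_2).$$

The three smaller sets inherit the hypothesis, and V∖{e} is non-empty. So is V_1 ∪ V_2: another chord of V either does not cross e, or yields by hypothesis one that does not. Both terms therefore vanish. ∎

## 3. Geodesic trees and separating loops

We take bipartite maps, and indicate at the end of the section the changes for odd degrees. Fix k ≥ 2. Indices are read modulo k.

In a map of the sphere with origin v_0, the *height* of a vertex is its distance to v_0. We orient edges downward. The *successor* of an edge ending at v ≠ v_0 is the leftmost downward edge leaving v. Iterating gives the leftmost geodesic starting with that edge.

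We mark an edge by doubling it. Thus a *k-marked map* is a map with an origin and k distinguished faces of degree two, the *marks*, which have weight 1. Let e_i be the right-hand edge of the i-th mark, looking downward, and let v_i be its upper end. Note that e_i is the successor of no edge.

Split each vertex other than v_0 into sectors, each made of a downward edge and the edges of which it is the successor. The leftmost geodesics starting with e_1,…,e_k then form a plane tree with k leaves, rooted at v_0. Several vertices of this tree may lie at the same vertex of the map. We require the marks to be numbered in the cyclic order of the contour that goes down the left side of each edge. We record:

- the height ℓ_i of v_i;
- the lowest height m_i on the contour between leaves i and i+1, so that min_i m_i = 0;
- the minimal length l_{ij} of a closed walk through v_0 that meets every curve of the sphere from v_i to v_j, endpoints included.

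The numbers ℓ_i and m_i determine the shape of the tree and all its edge lengths.

For integers ℓ = (ℓ_i), m = (m_i) and c = (c_{ij}), let F(ℓ,m;c) be the total weight of the pairs made of a k-marked map M and an integer y such that

$$\ell_i(M)+y\le \ell_i,\qquad m_i(M)+y\ge m_i,\qquad \tfrac12 l_{ij}(M)+y\ge c_{ij}\qquad\text{for all } i\ne j. \tag{3.1}$$

Taking a finite difference in each variable, at a point where min m_i = 0, gives the generating function for exactly prescribed values. We assume ℓ_i > max(m_{i−1}, m_i), since F vanishes otherwise.

### 3.1. Combinatorics

Set a_i = ℓ_i + 1 − m_{i−1} and b_i = ℓ_i − 1 − m_i. Let 𝒫(ℓ,m) be the set of polygons with corners x_1, z_1, …, x_k, z_k such that:

- the side [z_{i−1}, x_i], called *ascent i*, is geodesic of length a_i;
- the side [x_i, z_i], called *descent i*, is strict of length b_i;
- we have

$$d(x_i,z_j)\ge \ell_i+1-m_j\qquad\text{for } j\ne i. \tag{3.2}$$

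On such a polygon, put λ(u) = min_j (m_j + d(u,z_j)). This function changes by ±1 along each edge. A path is *downward* if λ decreases along it. By (3.2), λ(x_i) = ℓ_i − 1, and this minimum is attained only for j = i. We shall use two facts.

(i) *Distinct descents are disjoint.* Otherwise d(x_i,z_j) + d(x_j,z_i) ≤ b_i + b_j, contrary to (3.2).

(ii) *A downward path starting on descent i follows that descent.* Indeed, we may prolong it to a downward path from x_i to some z_j with λ(z_j) = m_j. Then j = i, and strictness applies.

Call x_i or z_i *pendant* if b_i ≥ 1 and the two boundary edges at this corner coincide. Deleting that edge gives a polygon of the same kind, with ℓ_i lowered by one or m_i raised by one. The inequality ℓ_i > m_{i−1} persists, since it follows from (3.2) and d(x_{i−1},z_i) ≤ b_{i−1} + a_i + b_i. The reverse operation is always allowed, and by (i) no edge is pendant at two corners.

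Call a polygon *reduced* if it has no pendant corner. We have shown that 𝒫(ℓ,m) is in bijection with the reduced polygons having parameters ℓ′ ≤ ℓ and m′ ≥ m. This bijection preserves the quantities m_p + m_q + d(z_p,z_q).

**Proposition 4.** *If min m_i = 0, the k-marked maps with heights (ℓ,m) are in weight-preserving bijection with the reduced polygons of 𝒫(ℓ,m). Moreover,*

$$l_{ij}=\min\{m_p+m_q+d(z_p,z_q):\ \text{the chord } z_pz_q \text{ separates } x_i \text{ from } x_j\}. \tag{3.3}$$

*Proof. Cutting.* Slit the map along the tree. An angle that the contour reaches by a downward step has no downward edge in its interior, by the definition of successors. Each such angle becomes a separate vertex. The other angles at a given vertex of the map stay attached to each other. We obtain a map D° whose boundary is the contour of the tree.

Delete from D° the left copy of each e_i, which removes the marks. Put x_i at the lower end of the edge thus exposed, and z_i at the next local minimum of the boundary. Every vertex other than the z_j has a downward edge, so the height equals λ. The only maximal downward path from x_i is descent i. This gives strictness and, by parity, (3.2). The case j = i−1 of (3.2) says that the ascents are geodesic. No corner is pendant, by construction.

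*Gluing.* Take a reduced polygon, and let y_i precede x_i on ascent i. The edge from x_i to y_i is not downward, by (ii) and reducedness. Hence λ(y_i) = ℓ_i, and λ increases from z_{i−1} to y_i. Add a mark along each edge y_ix_i to get D°. Along the boundary of D°, the function λ is the contour of a plane tree.

We check that gluing along this tree gives a sphere. A vertex of descent i has only one outer corner. Indeed, by (i), a second one would lie strictly inside some ascent j. Following that ascent backward would give a downward path to z_{j−1}. By (i) and (ii), we would have j−1 = i, with z_i pendant.

Consequently the boundary of D° uses no edge twice, and it repeats vertices only at corners reached by an upward step. Pull these corners apart, joining each to its former vertex by an auxiliary edge. The boundary is now simple, so gluing it along the tree gives a sphere. Each vertex of the tree has at most one corner reached by an upward step. The auxiliary edges thus still form disjoint stars, which we contract.

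In the resulting map, every vertex but the root has a downward edge, so λ is the distance to the root. By (ii), the branches of the tree are leftmost geodesics. The two constructions are inverse to each other.

*Loops.* Let L be the right side of (3.3). Take a geodesic γ of D° realizing it, and close it through v_0 along the tree. This is a closed walk of length L in the map. It qualifies if it visits v_i or v_j.

Otherwise, consider γ together with the boundary arc between its ends that contains x_i. Modulo 2, they bound a set of faces of D°, which contains mark i and not mark j. After gluing, the boundary of this set is our closed walk modulo 2. So the walk separates v_i from v_j, and l_{ij} ≤ L.

Conversely, color the two boundary arcs between y_i and y_j red and blue. Write λ = min(λ_red, λ_blue), according to the color of z_p in the definition of λ. Then λ_red + λ_blue ≥ L. Also λ = λ_red on the red arc, and λ = λ_blue on the blue arc.

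For L′ < L, the part of the graph where λ ≤ L′/2 therefore splits into two disjoint closed sets. One avoids the blue arc and the other avoids the red arc. By planarity, some curve joins y_i to y_j in D° while avoiding both. A closed walk of length L′ through v_0 stays at height at most L′/2, so it misses this curve. Hence l_{ij} ≥ L. ∎

### 3.2. Generating functions

Let c̄_{pq} be the largest c_{ij} over the pairs x_i, x_j separated by the chord z_pz_q. Assign *thresholds* to the diagonals of types xz and zz of the 2k-gon:

$$n(x_iz_j)=\ell_i+1-m_j,\qquad n(z_pz_q)=2\bar c_{pq}-m_p-m_q. \tag{3.4}$$

**Theorem 1.** *For every k ≥ 2,*

$$F(\ell,m;c)=\frac1{h_{b_1}\cdots h_{b_k}}\sum_S(-1)^{|S|}\sum_{\substack{(d_e)\\ d_e<n(e)\ \text{for } e\in S}}\frac{\prod_{\text{triangles }(a,b,c)}\langle P_aP_bP_c\rangle}{\prod_e h_{d_e}}. \tag{3.5}$$

*Here S runs over the non-crossing sets of diagonals of types xz and zz. Each S is completed, in any fixed way, to a triangulation of the 2k-gon with sides a_1, b_1, …, a_k, b_k. The d_e are the lengths of its 2k−3 diagonals. All sums are finite.*

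*Proof.* Call a diagonal *violated* if d(e) < n(e). By Section 3.1, F counts the polygons of 𝒫(ℓ,m) with no violated diagonal. Fact (i) does not use strictness, so the descents can be made strict independently. Dropping strictness thus multiplies F by ∏h_{b_i}. In view of (2.1), it remains to check that Lemma 3 applies to the violated diagonals of any polygon with geodesic sides a_i, b_i.

Give each side a threshold equal to its length. This agrees with (3.4) for an ascent, and is smaller by 2 for a descent. The *defect* η(e) = (n(e) − d(e))/2 is an integer, and it vanishes on sides. Rank chords by defect, and break ties as follows:

- chords zz rank above chords xz;
- a chord xz ranks higher when the arc from x forward to z contains more corners;
- a chord zz ranks higher when it is shorter in a regular Euclidean 2k-gon.

A pair separated by z_pz_q is separated by z_pz_s or by z_sz_q. So c̄ satisfies the ultrametric inequality c̄_{pq} ≤ max(c̄_{ps}, c̄_{sq}).

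Let e and f be crossing violated diagonals. We pair their four ends anew into non-crossing chords e′ and f′.

1. Suppose e = xz and f = x′z′. Up to exchanging e and f, the cyclic order is x, x′, z, z′. Take e′ = xz′ and f′ = x′z.
2. Suppose e = xz_s and f = z_pz_q. We may assume c̄_{sq} ≥ c̄_{pq}. Take e′ = z_sz_q and f′ = xz_p.
3. Suppose both are of type zz. An ultrametric satisfies the four-point condition, so we can choose e′, f′ with c̄(e′) + c̄(f′) ≥ c̄(e) + c̄(f).

In each case n(e′) + n(f′) ≥ n(e) + n(f), up to a loss of 2 when f′ is a descent. The chord e′ is never a descent. Geodesics realizing e and f must meet, so d(e′) + d(f′) ≤ d(e) + d(f). Therefore

$$\eta(e')+\eta(f')\ge\eta(e)+\eta(f),$$

unless f′ is a descent, in which case η(e′) ≥ η(e) + η(f) − 1.

If e′ or f′ has defect larger than min(η(e), η(f)), we are done. Otherwise η(e′) = η(e) = η(f), and in case 3 this is also η(f′). In case 1, e′ then outranks e by its arc, and in case 2 by its type. In case 3, one of e′, f′ is shorter than the longer of e, f in the Euclidean polygon. The hypothesis of Lemma 3 holds. ∎

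As an example, take k = 3 with no condition on loops. The three diagonals xz cross each other, so

$$F=\frac1{h_{b_1}h_{b_2}h_{b_3}}\Big(\Big\langle\prod_{i}P_{a_i}P_{b_i}\Big\rangle-\sum_{i=1}^3\ \sum_{d\le\ell_i-m_{i+1}}\frac{\langle P_{b_i}P_{a_{i+1}}P_{b_{i+1}}P_d\rangle\langle P_dP_{a_{i+2}}P_{b_{i+2}}P_{a_i}\rangle}{h_d}\Big).$$

For quadrangulations with all ℓ_i = 2 and all m_i = 0, this gives 2 + 27g_4 + ⋯, in agreement with a direct count.

*Faces of odd degree.* For general maps, marks are placed on edges joining different heights. We keep y_i as a marked corner, and get a 3k-gon with geodesic sides of lengths ℓ_i − m_{i−1}, 1 and b_i. The diagonals y_iz_j and x_iz_j both receive the threshold ℓ_i − m_j. The c_{ij} may be half-integers, and the defect is n − d. The equality λ(y_i) = ℓ_i is now imposed, so only the z_i can be pendant. The proofs are otherwise unchanged, with y_i treated as a corner of type x. Formula (3.5) for this polygon counts the pairs (3.1) with equality in the conditions on the ℓ_i.

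## 4. Continuum limit

We now take non-negative bipartite weights, and set

$$\phi(R)=R-\sum_{j\ge1}\binom{2j-1}{j}g_{2j}R^j .$$

We assume that φ(R_c) = 1 for some R_c, and that

$$\omega(r):=1-\phi(R_c(1-r))\quad\text{is regularly varying at } 0 \text{ with index }\alpha\in(1,2].$$

This says that the weights are critical, with face degrees in the domain of attraction of an α-stable law, as in [12]. Quadrangulations have ω(r) = r². We use Potter's bounds and the monotone density theorem [13] without further comment.

Introduce a weight t ≤ 1 per vertex. We need the following facts from [14,9].

- The solution R(t) ≤ R_c of φ(R) = t counts maps with an unweighted origin and a marked edge, plus a term t.
- The ratio R_a(t) = h_a/h_{a−1} counts in the same way those whose marked edge starts at height at most a. We have P_{a+1} = XP_a − R_aP_{a−1}.
- We have $\partial_tB_{2n}=\binom{2n}{n}R(t)^n$.

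By the last fact, ⟨·⟩ is integration against μ_t, the integral over t′ ∈ [0,t] of the arcsine law on [−2√R(t′), 2√R(t′)]. Let p_a be the orthonormal polynomials, and put

$$K(a,b,c)=\int p_ap_bp_c\,d\mu_t=T(a,b,c)/\sqrt{h_ah_bh_c}.$$

By Euler's formula, the vertex weight amounts to replacing g_{2j} by t^{j−1}g_{2j} in Section 3. The two conventions change K, R_a and F by fixed powers of t, which will tend to 1.

### 4.1. Triangles

For Λ ≥ 0, let w_Λ(y) = 0 when y² ≤ Λ^{1/α}, and otherwise

$$w_\Lambda(y)=\frac{2\alpha y}{\pi}\int_{\Lambda^{1/\alpha}}^{y^2}\frac{r^{\alpha-1}\,dr}{\sqrt{y^2-r}} .$$

Let ℋ_A be the space of cosine transforms of functions of L²[0,A] that belong to L²(ℝ₊, w_Λ). Let N_A ∈ ℋ_A represent evaluation at 0, so that ∫fN_Aw_Λ = f(0). Define, almost everywhere,

$$\mathcal K_\Lambda(A,B,C)=\frac{8\,\partial_A\partial_B\partial_C\int_0^\infty N_AN_BN_C\,w_\Lambda}{\xi(A)\xi(B)\xi(C)},\qquad \xi(A)=\sqrt{2\,\partial_AN_A(0)}. \tag{4.1}$$

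The next proof shows that this makes sense.

**Lemma 5.** *Let ε → 0 with 1 − t = Λω(ε²). For almost every (A,B,C),*

$$\varepsilon^{-1}\sqrt{\omega(\varepsilon^2)}\,K(a,b,c)\to\mathcal K_\Lambda(A,B,C)$$

*as (εa, εb, εc) → (A,B,C) with a+b+c even. The left side is bounded when εa, εb, εc are. Moreover, R(t) − R_a(t) = O(a^{−2}) uniformly in t ≤ 1.*

*Proof.* We use the extremal property of Christoffel–Darboux kernels, in the spirit of Lubinsky [15].

*The measure.* Put X = 2√R_c cos εy, with 0 ≤ y ≤ π/2ε. On even functions, μ_t becomes εω(ε²)w^ε(y)dy, where

$$w^\varepsilon(y)=\frac{2\sin\varepsilon y}{\pi\,\omega(\varepsilon^2)}\int_{r_t<r<\sin^2\varepsilon y}\frac{\omega'(r)\,dr}{\sqrt{\sin^2\varepsilon y-r}},\qquad \omega(r_t)=1-t .$$

Since ω is convex and regularly varying, w^ε → w_Λ and w^ε ≤ const·(1+y)⁵. Also w^ε ≥ (2/π)(ω(sin²εy)/ω(ε²) − Λ). So w^ε ≥ 1 beyond some fixed y_0.

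*The kernels.* An even polynomial f of degree at most A/ε is a cosine polynomial in y with frequencies in 2εℤ ∩ [0,A]. For bounded A and small ε,

$$|f(y)|^2e^{-2A|\mathrm{Im}\,y|}\le \mathrm{const}\,(A+\varepsilon)\int_0^{\pi/2\varepsilon}|f|^2\le\mathrm{const}\,(A+\varepsilon)\int|f|^2w^\varepsilon . \tag{4.2}$$

The first bound is Cauchy–Schwarz. If the second failed, a normalized sequence would converge to an entire function vanishing on [y_0,∞) and having norm 1 on [0,y_0], which is absurd. The same argument shows that ℋ_A is a Hilbert space with continuous evaluations.

Let N_A^ε maximize 2f(0) − ∫f²w^ε over these polynomials. The maximum equals N_A^ε(0), which is also the squared norm of N_A^ε. The same characterization holds for N_A. By (4.2) and Fatou's lemma, the N_A^ε are uniformly bounded on ℝ and have locally uniform subsequential limits in ℋ_A.

Conversely, the transforms f of smooth even functions supported in (−A,A) are dense in ℋ_A, by dilation and mollification. The periodization Σ_n f(y+nπ/ε) of such an f is an admissible polynomial. Its value at 0 and its norm converge to those of f.

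It follows that N_A^ε → N_A pointwise, with convergence of norms. Hence N_A^ε√w^ε → N_A√w_Λ in L². Using the uniform bound on the third factor, we get

$$\int N^\varepsilon_AN^\varepsilon_BN^\varepsilon_C\,w^\varepsilon\to\int N_AN_BN_C\,w_\Lambda .$$

*Differentiation.* Put ξ_a = √ω(ε²)·p_a(2√R_c). Expanding the kernels on the p_a gives

$$N_A^\varepsilon(0)=\varepsilon\sum\xi_a^2,\qquad \int N^\varepsilon_AN^\varepsilon_BN^\varepsilon_C\,w^\varepsilon=\varepsilon^3\sum\xi_a\xi_b\xi_c\,\frac{\sqrt{\omega(\varepsilon^2)}}{\varepsilon}K(a,b,c), \tag{4.3}$$

with sums over even a ≤ A/ε, b ≤ B/ε, c ≤ C/ε.

The numbers Q_a = P_a(2√R_c)R_c^{−a/2} satisfy Q_0 = 1, Q_1 = 2 and

$$Q_{a+1}-2Q_a+Q_{a-1}=(1-R_a/R_c)\,Q_{a-1}. \tag{4.4}$$

Since R_a ≤ R_c, both Q_a and ξ_a/Q_a increase with a. By (4.3), N_A(0) is convex in A, and ξ_a → ξ(A) almost everywhere. Moreover ξ > 0, because N_A(0) is positive and tends to 0 with A by (4.2).

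Next, K is monotone. Make side a strict, and attach a pendant edge at the corner between sides a and b. This shows that T(a+1,b+1,c)/h_{a+1} ≥ T(a,b,c)/h_a. Multiplying by the symmetric inequality gives K(a+1,b+1,c) ≥ K(a,b,c).

So K is non-decreasing in each of the variables s_1, s_2, s_3 defined by a = s_2+s_3, b = s_3+s_1, c = s_1+s_2. With (4.3), this gives local boundedness. Helly's theorem gives subsequential limits almost everywhere, and (4.3) identifies them with (4.1).

*The last claim.* At t = 1, the convergence of ξ_a shows that Q_{2a}/Q_a is bounded. Since R_a increases with a, (4.4) gives

$$Q_{2a}\ge\tfrac12a(a-1)(1-R_{2a}/R_c)\,Q_a .$$

Thus R_c − R_a(1) = O(a^{−2}). The bound extends to t ≤ 1 because R − R_a has non-negative coefficients. ∎

*Explicit values.* The function 𝒦_Λ depends only on α and Λ, so it can be evaluated on any convenient model. For the q-ultraspherical polynomials with parameter β, Rogers' linearization formula [16, §8.5] reads

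$$K=\frac{\tau(s_1,s_2,s_3)}{\sqrt{\tau(a,0,0)\tau(b,0,0)\tau(c,0,0)}},\qquad \tau(s_1,s_2,s_3)=\frac{(\beta^2;q)_{s_1+s_2+s_3}}{(\beta q;q)_{s_1+s_2+s_3}}\prod_i\frac{(\beta;q)_{s_i}}{(q;q)_{s_i}} .$$

For quadrangulations, R_a = R(1−q^a)(1−q^{a+3})/((1−q^{a+1})(1−q^{a+2})), see [1]. This is the case β = q². In our regime, −log q ∼ 2κε with κ = √(3/2)·Λ^{1/4}. Write S_i for the limit of εs_i, and S = S_1+S_2+S_3. For α = 2 we find

$$\mathcal K_\Lambda=\frac{\sqrt3}{\kappa}\,\frac{\sinh\kappa S_1\,\sinh\kappa S_2\,\sinh\kappa S_3\,\sinh\kappa S}{\sinh\kappa A\,\sinh\kappa B\,\sinh\kappa C}. \tag{4.5}$$

For general α, take φ(R) = 1 − (1−R/α)^α. The even moments of μ_1 are (4α)ⁿ(1/2)_n/(α+1)_n. So the P_a are Gegenbauer polynomials, which correspond to β = q^α and q → 1. Stirling's formula gives

$$\mathcal K_0=\frac{\sqrt{\Gamma(2\alpha)/\alpha}}{\Gamma(\alpha)^2}\Big(\frac{S_1S_2S_3S}{ABC}\Big)^{\alpha-1}.$$

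In all cases, 𝒦_Λ vanishes when a triangle inequality fails.

### 4.2. The law of the tree and of the loops

For real ℓ, m, c, consider the 2k-gon with sides ℓ_i − m_{i−1} and ℓ_i − m_i, assumed positive. Take the thresholds n(x_iz_j) = ℓ_i − m_j and n(z_pz_q) = 2c̄_{pq} − m_p − m_q. With the sets of diagonals and the triangulations of Theorem 1, put

$$\mathcal W(\ell,m;c)=\sum_S(-1)^{|S|}\int_{D_e<n(e)\ \text{for }e\in S}\ \prod_{\text{triangles}}\mathcal K_1\ \prod_edD_e .$$

**Theorem 2.** *Draw a k-marked map with probability proportional to its weight, with a weight t = 1 − ω(ε²) per vertex. As ε → 0, the vector (εℓ_i, εm_i, εl_{ij}/2) converges in law. The law of the limit (L_i, M_i, H_{ij}) depends only on α and k. It is characterized by min M_i = 0 and, for almost all arguments,*

$$\int_{\mathbb R}\mathbb P\big(L_i+y\le\ell_i,\ M_i+y\ge m_i,\ H_{ij}+y\ge c_{ij}\ \ \forall\, i\ne j\big)\,dy=\frac{\alpha\,(k-1)!\,\Gamma(1-\frac1\alpha)}{2^{2k-3}\,\Gamma(k-1-\frac1\alpha)}\ \mathcal W(\ell,m;c). \tag{4.6}$$

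*Proof.* We first estimate the total weight Z_k. A map with an origin, a marked edge, E edges and n vertices is coded by a tree with E+1 vertices and n−1 leaves. At t = 1 this is a Galton–Watson tree in which a vertex is a leaf with probability 1/R_c [12, §2]. So the maps with E edges for which n/E is not within a fixed distance of 1/R_c have a total weight exponentially small in E.

The other k−1 marks can be added in $\binom{E+k-1}{k-1}$ ways. The exceptional maps thus contribute O(1) to Z_k. Since R_c − R(t) = R_c r_t is regularly varying in 1−t with index 1/α,

$$Z_k\sim\frac{R_c^{k-1}}{(k-1)!}\,\partial_t^{k-1}R\sim\frac{R_c^k\,\Gamma(k-1-\frac1\alpha)}{\alpha\,(k-1)!\,\Gamma(1-\frac1\alpha)}\ \varepsilon^2\,\omega(\varepsilon^2)^{1-k}. \tag{4.7}$$

Likewise, the event ℓ_1 > a has weight at most O(1) + const·∂_t^{k−1}(R − R_a). By positivity of the coefficients and Lemma 5, this derivative is O((1−t)^{1−k}a^{−2}). So εℓ_1 is tight. By cyclic symmetry, and since 0 ≤ m_i ≤ ℓ_i and l_{ij} ≤ 2ℓ_i, the whole vector is tight.

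Now evaluate (3.5) at the integer parts of (ℓ,m,c)/ε, and express T through K. The prefactor becomes ∏(h_{a_i}/h_{b_i})^{1/2}. It tends to R_c^k, because Σ(a_i − b_i) = 2k, and R_a = R_c + O(ε²) when a is of order 1/ε.

Each term has 2k−2 triangles and 2k−3 diagonals, and each diagonal has a prescribed parity. A triangle contains at most two sides of the polygon, and their lengths are independent linear forms in (ℓ,m). By Lemma 5, Fubini's theorem and dominated convergence, for almost all (ℓ,m),

$$F=R_c^k\,2^{3-2k}\,\varepsilon\,\omega(\varepsilon^2)^{1-k}\,(\mathcal W+o(1)).$$

So εF/Z_k tends to the right side of (4.6).

By (3.1), εF/Z_k is, up to O(ε), the expected length of the interval of admissible shifts y. This length is a bounded continuous function of the rescaled vector. Hence every subsequential limit satisfies (4.6). Its left side vanishes when some side of the 2k-gon is not positive.

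These values form the distribution function of (L+y, M+y, H+y), with y distributed according to Lebesgue measure. They determine the law of (L,M,H), because y = min_i(M_i+y). ∎

For k = 2, the only diagonal with a threshold is z_1z_2. Minus the derivative of (4.6) in c_{12} is α times a product of two factors 𝒦_1. With (4.5), this product is the function ℱ_loop(S,T,U′,U″) of [1, §3.1].

*Maps of fixed size.* Define ε_n by ω(ε_n²) = 1/n. For maps with n vertices, the label process of the coding tree, multiplied by ε_n, converges in law for the uniform topology [17,3,12]. In this coding, edges are indexed by times, and the successor of an edge is found at the next smaller label. Up to O(1), the ℓ_i are thus the labels at the k marked times and the m_i are the minima between them, all measured from the global minimum.

So ε_n(ℓ,m) converges to a limit (L°,M°). Up to a constant scale factor, this is the tree of geodesics from k uniform points to the root in the Brownian map [5], or in the stable carpet or gasket [4].

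Applying (4.7) at two values of t shows that, in Theorem 2, (1−t)n converges to a Gamma variable 𝒜 with parameter k−1−1/α. Therefore

$$(L,M)\overset{d}{=}\mathcal A^{1/2\alpha}\,(L^\circ,M^\circ), \tag{4.8}$$

with 𝒜 independent of (L°,M°). The characteristic function of log 𝒜 has no zero. Hence (4.6) and (4.8) determine the law of the geodesic tree at unit volume, for all k and α.

## 5. The part common to k geodesics

We specialize to α = 2. The unit of length is then that of [1], namely n^{1/4} in a quadrangulation with n faces. The length δ_k common to all k geodesics is the second smallest of the M°_i. Put Δ_k = 𝒜^{1/4}δ_k, with 𝒜 an independent Gamma variable with parameter k − 3/2.

**Theorem 3.** *Let 0 ≤ x < 1. Put r = √(1−x), κ = √(3/2) and ρ = √2(2+r)/(3√(1+r)). For δ ≥ 0,*

$$\sum_{k\ge2}\frac{\Gamma(k-\frac32)}{\sqrt\pi\,k!}\,x^{k-2}\,\mathbb P(\Delta_k>\delta)=\frac{2(1+2r)}{3(1+r)^2}\ \frac1{(\cosh\kappa\delta+\rho\sinh\kappa\delta)^2}. \tag{5.1}$$

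The proof sums over k by using two cosmological constants. A problem with the same two potentials was solved by Guitter [18] for Voronoï cells. We solve ours with the classical squared eigenfunctions of KdV theory.

*Proof.* By continuity we may take x > 0 and δ > 0. Rescaled labels of quadrangulations converge to (8/9)^{1/4} times the head Z of the normalized Brownian snake [17]. We measure lengths with Z until the last step. Under the excursion measure ℕ of the snake, the duration σ has density (2√(2πσ³))^{−1}.

For s ∈ [0,σ], put I = min_{[0,s]} Z and J = min_{[s,σ]} Z, and define

$$G(\delta)=\mathbb N\int_0^\sigma ds\ e^{xs-\sigma}\,\mathbf 1_{I-J>\delta}.$$

Place one mark at time 0 and k−1 marks at uniform times. The last of these has density (k−1)s^{k−2}/σ^{k−1}. By cyclic symmetry, at the cost of a factor k, we may require the global minimum to lie after it. The common length is then I − J. Summing over k, the left side of (5.1) equals 2√2·G(δ).

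*A differential equation.* For y > 0, let f_δ(y) be the same integral as G, with the indicator of {y+I > 0, y+J > −δ}. For δ < δ′, integrating in y gives

$$\int_0^\infty(f_{\delta'}-f_\delta)\,dy=\int_\delta^{\delta'}G. \tag{5.2}$$

Set κ_1 = 2^{1/4} and κ_2 = (2(1−x))^{1/4}, and

$$\theta_1=\kappa_1\coth\kappa_1(y+\delta),\qquad\theta_2=\kappa_2\coth\kappa_2y,\qquad u_i=\theta_i^2-\tfrac23\kappa_i^2 .$$

Delmas [19] proved that

$$\mathbb N\big(1-e^{-\Lambda\sigma}\mathbf 1_{\min Z>-y}\big)=\sqrt{\Lambda/2}\,\big(3\coth^2((2\Lambda)^{1/4}y)-2\big).$$

Under ℕ∫ds, the ancestral line of s is a Brownian path whose duration has Lebesgue distribution. On each side, subtrees branch off as a Poisson process of intensity 2ℕ per unit time [20]. Our constraints and weights therefore kill the path at rate 3(u_1+u_2). So f_δ is a bounded solution on (0,∞) of

$$f''=6(u_1+u_2)f-2. \tag{5.3}$$

It is the only one. Indeed, a non-zero homogeneous solution bounded near 0 behaves there like a multiple of y³, and is then unbounded at infinity by convexity.

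*Solution.* Since u_i″ = 6u_i² − (2/3)κ_i⁴, the function 3(u_1−u_2)/(κ_1⁴−κ_2⁴) solves (5.3). We must cancel its pole at 0. Put

$$\Sigma=\kappa_1^2+\kappa_2^2,\qquad\nu_i=\frac{\sqrt2\,(\Sigma+\kappa_i^2)}{3\sqrt\Sigma},\qquad\psi_i=e^{-\nu_iy}(\nu_i+\theta_i),\qquad\chi=\frac{\psi_1\psi_2}{\psi_1(0)} .$$

The number E = ν_i² − (2/3)κ_i² does not depend on i, and

$$\psi_i''=(2u_i+E)\psi_i,\qquad \frac{\psi_i'}{\psi_i}=-\theta_i-\frac{\nu_i^2-\kappa_i^2}{\nu_i+\theta_i},\qquad\nu_1^2-\kappa_1^2=\frac{(\Sigma+\kappa_2^2)(\kappa_2^2-\kappa_1^2)}{9\Sigma}.$$

Differentiating three times, and using u_i − E = θ_i² − ν_i², we find

$$\chi'''-6(u_1+u_2)\chi'=2\chi\sum_i\Big(u_i'-2(u_i-E)\frac{\psi_i'}{\psi_i}\Big)=-4\chi\sum_i\nu_i(\nu_i^2-\kappa_i^2)=0 .$$

The last sum vanishes because ν_1(ν_1²−κ_1²) is antisymmetric in κ_1 and κ_2. Near 0 we have χ = 1/y + ψ_1′(0)/ψ_1(0) + O(y). Hence

$$f_\delta=\frac{3\,(u_1-u_2-\chi')}{\kappa_1^4-\kappa_2^4}.$$

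A primitive of u_i is κ_i²y/3 − θ_i. As Y → ∞, up to terms that are independent of δ or tend to 0, the integral of f_δ over [0,Y] is therefore

$$\frac{3}{\kappa_1^4-\kappa_2^4}\Big(\theta_1(0)+\frac{\psi_1'(0)}{\psi_1(0)}\Big)=\frac{\Sigma+\kappa_2^2}{3\Sigma^2\,(\nu_1+\kappa_1\coth\kappa_1\delta)} .$$

By (5.2), G is the derivative of this expression in δ:

$$G(\delta)=\frac{\Sigma+\kappa_2^2}{3\Sigma^2}\Big(\cosh\kappa_1\delta+\frac{\nu_1}{\kappa_1}\sinh\kappa_1\delta\Big)^{-2}.$$

We have κ_2² = rκ_1² and ν_1/κ_1 = ρ. Restoring the factor (8/9)^{1/4} replaces κ_1δ by κδ. This gives (5.1). ∎

The first two coefficients of (5.1) are

$$\mathbb P(\Delta_2>\delta)=e^{-2\kappa\delta},\qquad\mathbb P(\Delta_3>\delta)=\tfrac54e^{-2\kappa\delta}-\tfrac14e^{-4\kappa\delta}.$$

The first is the exponential law found in [1]. Integrating (5.1) over δ gives all the means at unit volume:

$$\sum_{k\ge2}\frac{\Gamma(k-\frac54)}{\sqrt\pi\,k!}\,x^{k-2}\,\mathbb E\,\delta_k=\frac{2(1+2r)}{3\kappa(1+r)^2(1+\rho)}=\frac1{4\kappa}\Big(1+\frac3{16}x+\frac9{128}x^2+\frac{143}{4096}x^3+\cdots\Big).$$

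The mean distance between two points is 2√(3/π)·Γ(5/4), see [1]. Dividing by it yields the values 1/3, 1/4, 3/14 and 65/336 announced in the introduction.

## 6. Conclusion and discussion

The joint law found in [1] for two geodesics and their separating loop extends to any number of points and to all face weights. For critical bipartite weights, its scaling limit depends on the model only through α. All the finite-dimensional laws of the geodesic tree are built from the single function 𝒦_1.

Some questions remain outside these results. For loop lengths, we proved convergence when the size is randomized by a vertex weight; the passage to fixed size was made only for the tree. We also did not extend to k points the confluence of the loops themselves, nor the six lengths of a geodesic triangle. The latter would involve geodesics towards several different points. The associated thresholds need not satisfy the inequalities used in the proof of Theorem 1, so a further idea seems necessary.
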